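\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mic}{\mathrm{mic}}

\title{Normal slices and micro-packets for real groups of type $\mathrm{G}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arancibia Robert, Barchini and Mezo determined the micro-packets of the real groups of type $\mathrm{G}_2$ by means of a Weyl group action on characteristic cycles. We give a short geometric proof of their result, in which the cycles are read off from the polynomials $u^2-vw$ and $u^2-vw^3$, the determinant of a $2\times2$ matrix, and the discriminant of a binary cubic. We also compute one further cycle, which corrects the contribution of the compact form.
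\end{abstract}

\tableofcontents

\section{Introduction}

The Langlands classification sorts the irreducible representations of a real reductive group into L-packets \cite{Langlands}. Arthur predicted that the study of automorphic forms would call for larger packets \cite{Arthur}. Adams, Barbasch and Vogan constructed such packets geometrically \cite{ABV}. Their construction enlarges every L-packet to a \emph{micro-packet}, which comes with a stable distribution.

The micro-packets of the real forms of $\mathrm{G}_2$ were computed by Arancibia Robert, Barchini and Mezo in \cite{ABM}. Our purpose is to give a simpler proof of their result.

Let us recall the definitions. All of the geometry takes place in the dual group, so we write $G$ for ${^\vee}\mathrm{G}_2$ and omit the superscript from its subgroups as well. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Weyl group $W$. An infinitesimal character is represented by an integrally dominant element $\lambda\in\mathfrak t$. Let $G(\lambda)$ be the centralizer of $\exp(2\pi i\lambda)$. Let $X(\lambda)$ be the quotient of $G(\lambda)$ by the parabolic subgroup whose roots take non-negative integer values on $\lambda$. The centralizer $K$ of a square root $y$ of $\exp(2\pi i\lambda)$ acts on $X(\lambda)$ with finitely many orbits. As $y$ runs over the square roots up to $G(\lambda)$-conjugacy, these orbits correspond to the L-parameters with infinitesimal character $\lambda$ \cite[Propositions 6.16 and 6.17]{ABV}.

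A \emph{complete geometric parameter} $\xi$ consists of an orbit $S_\xi$ and an irreducible $K$-equivariant local system on it. It determines an irreducible representation $\pi(\xi)$ of the split or compact form of $\mathrm G_2$ \cite[Theorem 10.4]{ABV}. It also determines an intersection cohomology complex $P(\xi)$ on $X(\lambda)$, with characteristic cycle
\[
CC(P(\xi))=\sum_S\chi_S^{\mic}(P(\xi))\,[T_S].
\]
Here $[T_S]$ is the closure of the conormal bundle of the orbit $S$. The micro-packet and the stable distribution of $S$ are
\begin{equation}\label{defpacket}
\begin{aligned}
\Pi_S^{\mic}&=\{\pi(\xi):\chi_S^{\mic}(P(\xi))\neq0\},\\
\eta_S^{\mic}&=\sum_\xi e(\xi)\,(-1)^{\dim S_\xi-\dim S}\,\chi_S^{\mic}(P(\xi))\,\pi(\xi),
\end{aligned}
\end{equation}
where $e(\xi)$ is the Kottwitz sign \cite[Chapter 19]{ABV}. The problem is therefore to find the characteristic cycles. Its difficulty lies in the case that $\lambda$ is regular and integral and $y\ne1$, which is \cite[Theorem 5.1]{ABM}.

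The proof in \cite{ABM}, the only one we know of, treats the multiplicities as unknowns. Equations among them come from the $W$-equivariance of $CC$ and from coherent continuation, computed with the Atlas software. These are solved with the help of Harish-Chandra cells, associated varieties, the moment map images of all the conormal bundles, and the Springer correspondence.

We use none of these tools. All but two of the sheaves are pulled back from one of the two five-dimensional partial flag varieties of $G$. Each of these varieties has two closed $K$-orbits, and the complement of its open orbit is a hypersurface. A comparison of weights gives the equation of this hypersurface on a slice to each closed orbit (Proposition \ref{slices}). The multiplicities then come from the stalks on the slices and from the Euler characteristics of four spaces: two points, an annulus, a sphere, and a sphere with three punctures. This is carried out in Section \ref{local}, and the result is Theorem \ref{main}. The micro-packets for all infinitesimal characters are listed in Sections \ref{nonint}--\ref{singular}.

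In one respect our answer differs from that of \cite{ABM}. The cycle of the parameter belonging to the compact form is not computed there, and \cite[Theorem 7.1]{ABM} places the corresponding representation in only one of ten micro-packets. We compute this cycle in Proposition \ref{compact} and find that the representation lies in all ten. For the split form the two answers agree.

Our techniques are classical. The formula for multiplicities in terms of complex links is due to Kashiwara and Dubson (see \cite{Kashiwara}, \cite[Section 8]{Ginsburg}). Slices to $K$-orbits, and inductions along $\PP^1$-fibrations like the one in Proposition \ref{compact}, are familiar from \cite{LV} and \cite{MS}. Small resolutions are applied to characteristic cycles in \cite{BFL} and, for $\mathrm{U}(p,q)$, in \cite{GJL}. One of our slices is the space of binary cubics. The equivariant sheaves on it were studied in \cite{LRW} and, in connection with $p$-adic $\mathrm G_2$, in \cite{CFZ}. The values we obtain on that slice are thus not new, although we derive them directly. General comparisons between real and $p$-adic parameter spaces are made in \cite{BT}.

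\section{$K$-orbits of the flag varieties of $G$}\label{orbits}

Let $\alpha$ be the short simple root of $G$ and $\beta$ the long one. They are called ${^\vee}\alpha_1$ and ${^\vee}\alpha_2$ in \cite{ABM}. Define an involution $\theta\in T$ by $\alpha(\theta)=\beta(\theta)=-1$. Until the end of Section \ref{cycles}, we take $X=G/B$ and let $K$ be the centralizer of $\theta$.

Since $G$ is simply connected, centralizers of its semisimple elements are connected \cite[Theorem 2.11]{Humphreys}. The roots of $K$ are those of even height, namely $\pm(\alpha+\beta)$ and $\pm(3\alpha+\beta)$. Hence $K$ is a quotient of $\SL(E)\times\SL(E')$, where $E$ and $E'$ are two-dimensional and $\SL(E)$ belongs to the short root $\alpha+\beta$.

\subsection{The full flag variety}\label{full}

We use the standard parameterization of orbits in the following form \cite[Section 4]{Springer}, \cite[Sections 8--9]{AdC}. Let $H\supset T$ be a connected reductive subgroup of $G$, and let $y\in H$ have square central in $H$. The orbits of the centralizer $H^y$ on the flag variety of $H$ correspond to the $T$-conjugacy classes of elements $n$ which normalize $T$ and are $H$-conjugate to $y$. The stabilizers on the orbit of $n$ are isomorphic to the centralizer of $n$ in $B\cap H$. Their component group is that of $T^\sigma$, where $\sigma\in W$ is the image of $n$.

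\begin{lem}\label{count}
\begin{enumerate}
\item If $\sigma\in W$ satisfies $\sigma^2=1$ and $\sigma\neq-1$, then $T^\sigma$ is connected. Every lift of $-1\in W$ is conjugate to $\theta$, as is every involution in $G$.
\item There are ten $K$-orbits on $X$. The stabilizers are Klein four-groups on the open orbit, and are connected on the other nine.
\end{enumerate}
\end{lem}

\begin{proof}
We count the $T$-conjugacy classes of involutions lying over each $\sigma$. Over $\sigma=1$ there are three. The rotation of order three permutes them cyclically, so all involutions of $G$ are conjugate.

Each of the six reflections $\sigma$ interchanges two short coroots which form a basis of the cocharacter lattice. Thus $T\cong\C^\times\times\C^\times$, with $\sigma$ swapping the factors. It follows that $T^\sigma=\{t\sigma(t):t\in T\}$ is connected, and that every solution of $t\sigma(t)=1$ has the form $t'\sigma(t')^{-1}$. A lift $n$ of $\sigma$ satisfies $n^2\in T^\sigma$ and $(tn)^2=t\sigma(t)n^2$. So there is exactly one class of involutions over $\sigma$.

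The lifts of $-1$ are all $T$-conjugate and have the same square. This square is an element of $T$ fixed by $W$, so it is trivial. The centralizer of such a lift in $B$ is $\{t\in T:t^2=1\}$. As $\dim K=\dim X=6$, the corresponding orbit is open. The total is $3+6+1=10$.
\end{proof}

\subsection{The two partial flag varieties}

The restrictions to $K$ of the fundamental representations of $G$ are
\begin{equation}\label{reps}
V_1=\mathfrak g=\Sym^2E\oplus\Sym^2E'\oplus(\Sym^3E\otimes E'),\qquad
V_2=\Sym^2E\oplus(E\otimes E').
\end{equation}
In both cases the last summand is the $(-1)$-eigenspace of $\theta$. Let $Y_i\subset\PP(V_i)$ be the closed $G$-orbit, which has dimension five. The projections $p_1:X\to Y_1$ and $p_2:X\to Y_2$ are the $\PP^1$-bundles attached to $\alpha$ and $\beta$. The $G$-invariant symmetric form on $V_i$ gives a $K$-invariant quadratic form
\[
F(x)=(x,\theta x).
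\]

\begin{lem}\label{prime}
The equation $F=0$ defines a reduced irreducible hypersurface in $Y_i$.
\end{lem}

\begin{proof}
By Lemma \ref{count}, a conjugate of $\theta$ carries a highest weight vector to a lowest weight vector. So $F$ does not vanish identically on $Y_i$. The Picard group of $Y_i$ is generated by $\mathcal O(1)$, whose space of sections is $V_i^*$. If the divisor of $F$ were not prime, it would be a sum of two hyperplane sections. These would be stable under the connected group $K$. But \eqref{reps} shows that $V_i^*$ has no $K$-stable line.
\end{proof}

A \emph{slice} to an orbit $O$ at a point $x$ is a smooth subvariety $N$ through $x$ whose tangent space there is complementary to that of $O$. Near $x$, the action of $K$ identifies the ambient variety with the product of $N$ and a ball, compatibly with orbits and equivariant sheaves. Local questions may therefore be settled on $N$.

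We treat the two varieties together by setting
\[
(Y,k,\epsilon)=(Y_1,3,1)\quad\text{or}\quad(Y_2,1,0).
\]

\begin{prop}\label{slices}
There are five $K$-orbits $O_1,\dots,O_5$ on $Y$, with $\dim O_d=d$. The orbits $O_1$ and $O_2$ are closed, and the closures $Z_d=\overline{O_d}$ satisfy
\[
Z_1\cup Z_2\subset Z_3\subset Z_4=\{F=0\}.
\]
If $k=1$ then $Z_3$ is smooth, and if $k=3$ it is the singular locus of $Z_4$. Moreover:
\begin{enumerate}
\item There is a slice $\C^3$ to $O_2$ on which $Z_4$ has the equation $u^2-vw^k=0$.
\item There is a slice to $O_1$ on which the equation of $Z_4$ is the determinant on $E\otimes E'$ if $k=1$, and the discriminant on $\Sym^3E$ if $k=3$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Z_5=Y$ and $Z_4=\{F=0\}$. We first construct the slices and irreducible closed $K$-stable subsets $Z_1,Z_2,Z_3$ of dimensions $1,2,3$. Afterwards we show that no orbit has been missed.

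Write a vector in $V_2$ as $(x,z)$, with $x=(x_0,x_1,x_2)\in\Sym^2E$ and $z\in E\otimes E'$ a $2\times2$ matrix. After scaling, $Y_2$ is the quadric $x_1^2-x_0x_2+\det z=0$, and on it
\[
F=2(x_1^2-x_0x_2)=-2\det z.
\]
The conic $Z_1=\{z=0\}$ and the quadric surface $Z_2=\{x=0\}$ are closed orbits. Both lie in the rational normal scroll
\[
Z_3=\{[ca^2,\,a\otimes a']:c\in\C,\ a\in E,\ a'\in E'\}\subset Z_4,
\]
which is a smooth $\PP^2$-bundle over $\PP(E)$. The chart $z_{11}=1$ of $Y_2$ has coordinates $(x,z_{12},z_{21})$, and $z_{12}=z_{21}=0$ is the first slice. The chart $x_0=1$ has coordinates $(x_1,z)$, and $x_1=0$ is the second.

We turn to $Y_1\subset\PP(\mathfrak g)$. Let $\gamma$ be a long root, $x_{-\gamma}$ a root vector for $-\gamma$, and $\mathfrak n$ the sum of the root spaces $\mathfrak g_\delta$ with $(\delta,\gamma)>0$. The map $\nu\mapsto[\exp(\mathrm{ad}\,\nu)x_{-\gamma}]$ identifies $\mathfrak n$ with an open subset of $Y_1$. The tangent space to the $K$-orbit at the origin is $\mathfrak n\cap\mathfrak k$. Hence the $(-1)$-eigenspace $N$ of $\theta$ in $\mathfrak n$ is a slice. On it $Z_4$ is defined by the polynomial
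\[
f(\nu)=F(\exp(\mathrm{ad}\,\nu)x_{-\gamma}),\qquad\text{which satisfies}\qquad
f(\mathrm{Ad}(t)\nu)=\gamma(t)^2f(\nu),\quad t\in T.
\]
By Lemma \ref{prime}, $f$ is non-zero and is reduced at the origin.

Take $\gamma=3\alpha+2\beta$. The orbit $Z_2$ of $[x_{-\gamma}]$ is the closed orbit $\PP^1\times\PP^1$ in $\PP(\Sym^3E\otimes E')$. The roots in $N$ are $3\alpha+2\beta$, $\beta$ and $2\alpha+\beta$. Call the corresponding coordinates $u,v,w$. The only ways to write $2\gamma$ as a sum of these roots are
\[
2(3\alpha+2\beta)=\beta+3(2\alpha+\beta).
\]
So $f$ is a linear combination of $u^2$ and $vw^3$. Neither monomial is reduced, so both occur. After scaling, $f=u^2-vw^3$.

Take $\gamma=3\alpha+\beta$. The orbit $Z_1$ of $[x_{-\gamma}]$ is the conic in $\PP(\Sym^2E')$. The roots in $N$ form the $(\alpha+\beta)$-string $-\beta,\ \alpha,\ 2\alpha+\beta,\ 3\alpha+2\beta$, so that $N\cong\Sym^3E$. Each pairs to $1$ with the coroot of $\gamma$, so $f$ is homogeneous of degree four. It is invariant under $\SL(E)$, since this group fixes $x_{-\gamma}$. Hence $f$ is a multiple of the discriminant.

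The singular locus of $Z_4$ meets these two slices in the line $u=w=0$ and in the surface of cubes $\{a^3:a\in E\}$. It therefore has dimension three along both $Z_2$ and $Z_1$. Let $Z_3$ be a three-dimensional component of it.

On either variety, each $Z_d$ contains a dense orbit $O_d$. Now attach to every orbit $O\subset Y_i$ the dense orbit in $p_i^{-1}(O)$. If an orbit in $X$ arises from both $Y_1$ and $Y_2$, its closure is a union of fibres for both projections. It is then the open orbit, because the two parabolic subgroups generate $G$. The closed orbit $S_0=KB/B$ arises from neither variety, since its tangent weights at the base point are $-\alpha-\beta$ and $-3\alpha-\beta$, while those of the fibres are $-\alpha$ and $-\beta$. We have thus accounted for $5+5-1+1=10$ orbits in $X$. By Lemma \ref{count}, neither $Y_i$ has a further orbit. In particular, $Z_3\subset Y_1$ is the whole singular locus of $Z_4$, and it contains $Z_1$ and $Z_2$.
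\end{proof}

\subsection{Complete geometric parameters}\label{params}

We name the dense orbit in $p_i^{-1}(O_d)$, which has dimension $d+1$, as follows.
\begin{equation}\label{names}
\begin{array}{|c||c|c|c|c|c|}
\hline
 & O_1&O_2&O_3&O_4&O_5\\ \hline\hline
Y_1&S_1&S_4&S_6&S_8&S_9\\ \hline
Y_2&S_2&S_3&S_5&S_7&S_9\\ \hline
\end{array}
\end{equation}
The complement of $S_9$ is the union of the divisors $\overline{S_8}=p_1^{-1}(Z_4)$ and $\overline{S_7}=p_2^{-1}(Z_4)$.

The locus $F=1$ in the affine cone over $Y$ is a $K$-equivariant double cover of $O_5$. Let $\cL$ be the associated local system of rank one. Where $Z_4$ has the local equation $f=0$, it is the local system of $\sqrt f$. Let $\cL_{10}$ and $\cL_{11}$ be the pullbacks of $\cL$ to $S_9$ from $Y_1$ and $Y_2$, and put $\cL_{12}=\cL_{10}\otimes\cL_{11}$. Their monodromies around $(S_8,S_7)$ are $(-1,1)$, $(1,-1)$ and $(-1,-1)$, so they are distinct and non-constant. By Lemma \ref{count}, the complete geometric parameters on $X$ are
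\[
\xi_i=(S_i,\underline{\C}),\quad 0\le i\le9,\qquad\qquad \xi_i=(S_9,\cL_i),\quad i=10,11,12.
\]
We write $P_i=P(\xi_i)$. Each of these sheaves is determined by the dimension of its support and by the projections along which it is pulled back, that is, by its tau-invariant. Comparing these data shows that our numbering is that of \cite{ABM}.

\section{Complex links and stalks}\label{local}

For a constructible complex $P$, let $\chi(P)$ be the function whose value at a point is the Euler characteristic of the stalk. The cycle $CC(P)$ depends only on $\chi(P)$, and does so additively \cite[Section 9.7]{KS}. So we shall first find the cycles of the constant sheaves on the $Z_d$, and then express each $\chi(P)$ in terms of the indicator functions $\one_{Z_d}$.

\subsection{The cycles of the constant sheaves}

Let $Z$ be an orbit closure and $O\subset Z$ an orbit. Choose coordinates on a slice $N$ to $O$, and a generic linear form $\ell$ in them. The \emph{complex link} is
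\[
\mathrm{lk}(Z,O)=\{x\in Z\cap N:\ |x|\le r,\ \ell(x)=r'\},\qquad 0<r'\ll r\ll1.
\]
If $Z\cap N$ is a cone, the link is homotopy equivalent to its affine section $\ell=1$. Write $c(Z)=CC(\underline{\C}_Z[\dim Z])$. The formula of Kashiwara and Dubson \cite[Section 8]{Ginsburg} states that
\begin{equation}\label{index}
c(Z)=\sum_{O\subset Z}(-1)^{\dim Z-\dim O}\,\bigl(1-\chi(\mathrm{lk}(Z,O))\bigr)\,[T_O].
\end{equation}
The dense orbit has coefficient one. Any other orbit along which $Z$ is smooth has coefficient zero. In particular, $c(Z_d)=[T_{O_d}]$ for $d=1,2,5$.

We shall use two parameterizations of $Z_4$. On the slice to $O_2$, since $k$ is odd, there is a homeomorphism
\begin{equation}\label{quot}
\C^2/\{\pm1\}\longrightarrow\{u^2=vw^k\},\qquad(s,t)\longmapsto(st^k,s^2,t^2).
\end{equation}
On the slice to $O_1$, the cone $Z_4$ is the union of the planes
\begin{equation}\label{planes}
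a\otimes E'\quad(k=1),\qquad\qquad a^2E\quad(k=3),\qquad\qquad [a]\in\PP(E).
\end{equation}
Two distinct planes meet only at the origin. The planes therefore form a vector bundle over $\PP^1$ which maps properly onto the cone, and bijectively away from the origin. The fibre over the origin is $\PP^1$ and the cone has dimension three, so this is a small resolution.

\begin{lem}\label{links}
We have
\[
c(Z_3)=[T_{O_3}]+2\epsilon[T_{O_1}],\qquad
c(Z_4)=[T_{O_4}]+\epsilon[T_{O_3}]+[T_{O_2}]+[T_{O_1}].
\]
\end{lem}

\begin{proof}
By Proposition \ref{slices}, $Z_3$ is smooth along $O_2$. If $k=1$, then $Z_3$ is also smooth along $O_1$, and $Z_4$ is smooth along $O_3$ because $u^2=vw$ has an isolated singularity. Four links remain to be substituted into \eqref{index}.

\emph{$Z_3$ at $O_1$, for $k=3$.} The section $\ell=1$ of the cone of cubes is $\PP(E)$ with the three zeros of $\ell(a^3)$ removed. Its Euler characteristic is $-1$.

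\emph{$Z_4$ at $O_3$, for $k=3$.} Fixing a small $v\neq0$ in $u^2=vw^3$ gives a slice on which $Z_4$ is a cusp. The link consists of two points.

\emph{$Z_4$ at $O_2$.} Under \eqref{quot}, a generic linear form becomes a function of $(s,t)$ with a non-degenerate critical point at the origin. Its Milnor fibre is an annulus, and is an unramified double cover of the link. The Euler characteristic is $0$.

\emph{$Z_4$ at $O_1$.} The linear forms which vanish on one of the planes \eqref{planes} make up a set of dimension at most three, in a space of dimension four. A generic section $\ell=1$ is thus a bundle of affine lines over $\PP^1$. Its Euler characteristic is $2$.
\end{proof}

\subsection{The stalks of the intersection cohomology complexes}

\begin{lem}\label{stalks}
We have
\[
\chi(\IC(Z_3))=-\one_{Z_3},\qquad
\chi(\IC(Z_4))=\one_{Z_4}+\one_{Z_1},\qquad
\chi(\IC(\cL))=-\one_{O_5}-\one_{Z_2}.
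\]
\end{lem}

\begin{proof}
A quotient of $\C^2$ by a finite linear group is a rational homology manifold, so its intersection cohomology complex is a shifted constant sheaf. This applies to the cone of cubes $E/\mu_3$ and to the surface \eqref{quot}. It settles $Z_3$, and also $Z_4$ away from $Z_1$. On $Z_1$ the small resolution shows that the stalk of $\IC(Z_4)$ is $H^*(\PP^1)[4]$. This proves the first two formulas.

For the third, we compute the stalks of $Rj_*\cL$, where $j:O_5\hookrightarrow Y$. They vanish at smooth points of $Z_4$, because the monodromy there is $-1$. At the other points we have a slice $N$ on which $Z_4$ is defined by a weighted homogeneous polynomial $f$ with positive weights. The stalk is then $H^*(U,\cL)$, where $U=N-f^{-1}(0)$. The map $f:U\to\C^\times$ is a fibre bundle, with fibre $M=f^{-1}(1)$ and monodromy $h$. Since $\cL$ is pulled back from the local system on $\C^\times$ with monodromy $-1$, there is an exact sequence
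\begin{equation}\label{wang}
\cdots\to H^q(U,\cL)\to H^q(M)\xrightarrow{\,h+1\,}H^q(M)\to H^{q+1}(U,\cL)\to\cdots.
\end{equation}
Only the eigenvalue $-1$ of $h$ contributes.

\emph{At $O_3$, for $k=3$.} The eigenvalues for a cusp are $1$ and the two primitive sixth roots of unity \cite[Theorem 9.1]{Milnor}. The stalk is zero.

\emph{At $O_1$.} The threefold $M$ is connected, as $f$ is irreducible, and $\SL(E)$ acts on it with finite stabilizers. So $M=\SL(E)/\Gamma$ for a finite group $\Gamma$. The monodromy is multiplication by a scalar. It commutes with $\SL(E)$, and hence lifts to a right translation of this connected group. It therefore acts trivially on $H^*(M)\subset H^*(\SL(E))$. The stalk is zero.

\emph{At $O_2$.} Here $M=\{u^2-vw^k=1\}$. The action $(u,v,w)\mapsto(tu,t^2v,w)$ multiplies $f$ by $t^2$, so we may take $h(u,v,w)=(-u,v,w)$. The open subset $w\ne0$ of $M$ is $\C\times\C^\times$, with coordinates $(u,w)$, and $h$ acts trivially on its compactly supported cohomology. Its complement consists of two lines, which $h$ interchanges. So the $(-1)$-eigenspace of $H_c^*(M)$ is one-dimensional and lies in degree two. By Poincar\'e duality the same holds for $H^*(M)$. By \eqref{wang}, the stalk has dimension one in degrees two and three, and is zero otherwise.

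It follows that $\IC(\cL)=j_!\cL[5]=Rj_*\cL[5]$ away from $O_2$. The intermediate extension across $O_2$ retains the stalk cohomology of $Rj_*\cL$ in degrees less than $\operatorname{codim}O_2=3$ \cite[Proposition 2.1.11]{BBD}. Only the class of degree two survives, and after the shift it contributes $-1$.
\end{proof}

\section{Computing the characteristic cycles on $X$}\label{cycles}

The next theorem contains \cite[Theorem 5.1]{ABM}.

\begin{theo}\label{main}
We have $CC(P_i)=[T_{S_i}]$ for $i=0,1,2,3,4,5,9$, and
\begin{align*}
CC(P_6)&=2[T_{S_1}]+[T_{S_6}],\\
CC(P_7)&=[T_{S_3}]+[T_{S_7}],\\
CC(P_8)&=[T_{S_4}]+[T_{S_6}]+[T_{S_8}],\\
CC(P_{10})&=[T_{S_1}]+[T_{S_6}]+[T_{S_8}]+[T_{S_9}],\\
CC(P_{11})&=[T_{S_2}]+[T_{S_7}]+[T_{S_9}].
\end{align*}
\end{theo}

\begin{proof}
The cycle attached to the function $\one_{Z_d}$ is $(-1)^dc(Z_d)$, and $\one_{O_5}=\one_{Z_5}-\one_{Z_4}$. Lemmas \ref{links} and \ref{stalks} therefore give
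\begin{equation}\label{onY}
\begin{aligned}
CC(\IC(Z_3))&=c(Z_3)&&=[T_{O_3}]+2\epsilon[T_{O_1}],\\
CC(\IC(Z_4))&=c(Z_4)-c(Z_1)&&=[T_{O_4}]+\epsilon[T_{O_3}]+[T_{O_2}],\\
CC(\IC(\cL))&=c(Z_5)+c(Z_4)-c(Z_2)&&=[T_{O_5}]+[T_{O_4}]+\epsilon[T_{O_3}]+[T_{O_1}].
\end{aligned}
\end{equation}
The varieties $Z_1,Z_2,Z_5$ and $S_0$ are smooth, so the cycles of their intersection cohomology complexes are their conormal bundles. The functor $p_i^*[1]$ commutes with intermediate extension and preserves microlocal multiplicities \cite[Propositions 7.15 and 20.1(e)]{ABV}. It remains to rename the orbits by \eqref{names}, taking $\epsilon=1$ in the first row and $\epsilon=0$ in the second.
\end{proof}

One sheaf is left. It is not needed for the split form.

\begin{prop}\label{compact}
We have $\chi(P_{12})=\one_{S_9}$, and
\begin{align*}
CC(P_{12})={}&[T_{S_0}]+3[T_{S_1}]+[T_{S_2}]+2[T_{S_3}]+2[T_{S_4}]\\
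&+[T_{S_5}]+2[T_{S_6}]+[T_{S_7}]+[T_{S_8}]+[T_{S_9}].
\end{align*}
\end{prop}

\begin{proof}
Let $\mathcal C$ be the derived direct image of $\cL_{12}$ under $S_9\hookrightarrow X$. We show that its stalks vanish off $S_9$.

A fibre of $p_1$ is mapped by $p_2$ isomorphically onto a line in $\PP(V_2)$. A general fibre therefore meets the reduced divisor $p_2^{-1}(Z_4)$ transversally in two points. By homogeneity, $S_9\to O_5$ is a fibre bundle with fibre $\C^\times$. On a fibre $\cL_{12}$ has monodromy $-1$, and so has no cohomology. Thus $Rp_{1*}\mathcal C=0$, and likewise $Rp_{2*}\mathcal C=0$.

The stalks of $\mathcal C$ vanish on $S_7$ and $S_8$, again because the monodromy is $-1$. We proceed by descending induction on dimension. Let $x$ lie in an orbit $S$ with $\dim S\le4$. By \eqref{names}, we may choose $i$ so that $S$ is not dense in $p_i^{-1}(p_i(S))$. The dense orbit in this set has dimension $\dim S+1\le5$, so $\mathcal C$ vanishes on it. The restriction of $\mathcal C$ to the fibre of $p_i$ through $x$ then has finite support. By proper base change, $\mathcal C_x$ is a direct summand of a stalk of $Rp_{i*}\mathcal C=0$. This completes the induction. Hence $P_{12}$ is the extension by zero of $\cL_{12}[6]$, which proves the first assertion.

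For $1\le m\le8$, the dimensions of $p_1(S_m)$ and $p_2(S_m)$ differ by one, so exactly one of them is even. Both are even for $S_0$, and neither is for $S_9$. Consequently
\[
\one_{S_9}=\one_X+\one_{S_0}-p_1^*\one_{O_2\cup O_4}-p_2^*\one_{O_2\cup O_4}.
\]
By Lemma \ref{links}, the cycle attached to $\one_{O_2\cup O_4}=\one_{Z_4}-\one_{Z_3}+\one_{Z_2}$ is
\[
c(Z_4)+c(Z_3)+c(Z_2)=[T_{O_4}]+(1+\epsilon)[T_{O_3}]+2[T_{O_2}]+(1+2\epsilon)[T_{O_1}].
\]
Since $p_i^*[1]$ acts on functions as $-p_i^*$, the formula follows from \eqref{names}.
\end{proof}

\section{The case of a non-integral infinitesimal character}\label{nonint}

We now let $K$ be the centralizer of any square root $y$ of $\exp(2\pi i\lambda)\ne1$. The next theorem recovers \cite[Theorems 6.1 and 7.2]{ABM}.

\begin{theo}\label{nonintegral}
Suppose $\lambda$ is regular and not integral. Then every complete geometric parameter has the form $\xi=(S,\underline\C)$, and $CC(P(\xi))=[T_S]$. Hence $\Pi_S^{\mic}$ is the L-packet $\{\pi(\xi)\}$, and $\eta_S^{\mic}=\pi(\xi)$.
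\end{theo}

\begin{proof}
As $y^2\neq1$, no conjugate of $y$ lifts $-1\in W$. By Section \ref{full} with $H=G(\lambda)$, all stabilizers are connected. It now suffices to see that every orbit closure is smooth.

The group $G(\lambda)$ is a proper connected reductive subgroup containing $T$, so $X(\lambda)$ is a point, $\PP^1$, $\PP^1\times\PP^1$, or the variety of flags $x\in L$ in $\PP^2$. In the first three cases the connected group $K$ acts through a product of copies of $\C^\times$ and $\mathrm{PGL}_2$. The orbit closures are then products of points and projective lines.

In the last case either $K$ is transitive, or it acts as the stabilizer of a point $x_0$ and a line $L_0\not\ni x_0$. The proper orbit closures are then $\{x\in L_0\}$ and $\{x_0\in L\}$, which are $\PP^1$-bundles over $\PP^1$, together with their intersection, $\{x=x_0\}$ and $\{L=L_0\}$, which are copies of $\PP^1$.
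\end{proof}

\section{Micro-packets with regular integral infinitesimal character}\label{packets}

If $\lambda$ is integral then $y^2=1$, so we may take $y=1$ or $y=\theta$. For $y=1$ there is a single orbit, with connected stabilizers, and its micro-packet is a singleton. This holds for singular $\lambda$ as well. We assume from now on that $y=\theta$.

\begin{theo}\label{table}
Suppose $\lambda$ is regular and integral, and write $\pi_i=\pi(\xi_i)$. Then $\pi_{12}$ is a representation of the compact form, and $\pi_0,\dots,\pi_{11}$ are representations of the split form. The micro-packets and stable distributions are as follows.
\[
\begin{array}{|c|l|l|}
\hline
i&\Pi_{S_i}^{\mic}&\eta_{S_i}^{\mic}\\ \hline\hline
0&\{\pi_0,\pi_{12}\}&\pi_0+\pi_{12}\\ \hline
1&\{\pi_1,\pi_6,\pi_{10},\pi_{12}\}&\pi_1+2\pi_6+\pi_{10}+3\pi_{12}\\ \hline
2&\{\pi_2,\pi_{11},\pi_{12}\}&\pi_2+\pi_{11}+\pi_{12}\\ \hline
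3&\{\pi_3,\pi_7,\pi_{12}\}&\pi_3+\pi_7-2\pi_{12}\\ \hline
4&\{\pi_4,\pi_8,\pi_{12}\}&\pi_4+\pi_8-2\pi_{12}\\ \hline
5&\{\pi_5,\pi_{12}\}&\pi_5+\pi_{12}\\ \hline
6&\{\pi_6,\pi_8,\pi_{10},\pi_{12}\}&\pi_6-\pi_8+\pi_{10}+2\pi_{12}\\ \hline
7&\{\pi_7,\pi_{11},\pi_{12}\}&\pi_7-\pi_{11}-\pi_{12}\\ \hline
8&\{\pi_8,\pi_{10},\pi_{12}\}&\pi_8-\pi_{10}-\pi_{12}\\ \hline
9&\{\pi_9,\pi_{10},\pi_{11},\pi_{12}\}&\pi_9+\pi_{10}+\pi_{11}+\pi_{12}\\ \hline
\end{array}
\]
\end{theo}

\begin{proof}
The symmetric space of the split form has dimension eight, so the Kottwitz sign of the compact form is $(-1)^{8/2}=1$ \cite{Kottwitz}. Thus $e(\xi)=1$ for all $\xi$. The table is obtained by substituting Theorem \ref{main} and Proposition \ref{compact} into \eqref{defpacket}.

The compact form has exactly one irreducible representation $\pi(\xi)$ with infinitesimal character $\lambda$. Its L-parameter is discrete, so $S_\xi$ is the orbit lying over $-1\in W$, namely $S_9$. By \cite[Corollary 1.25]{ABV}, the multiplicity of $\pi(\xi)$ in the standard representation with parameter $(S,\mathcal V)$ equals, up to sign, the multiplicity of $\mathcal V$ in $\sum_q(-1)^q\mathcal H^q(P(\xi))|_S$. All other standard representations belong to the split form, so $\chi(P(\xi))$ vanishes off $S_9$. This excludes $P_9$ and, by Lemma \ref{stalks}, also $P_{10}$ and $P_{11}$. Hence $\xi=\xi_{12}$.
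\end{proof}

Apart from the terms in $\pi_{12}$, this is the table of \cite[Theorem 7.1]{ABM}. There $\pi_{12}$ appears only in the last row, and with the opposite sign. That placement would force $CC(P_{12})$ to be the zero section. The sheaf $P_{12}$ would then be a shifted local system on all of $X$, contrary to the monodromy of $\cL_{12}$. As an independent check, the cycle in Proposition \ref{compact} is fixed by both simple reflections in the $W$-action tabulated at the end of \cite[Section 5]{ABM}.

\section{The case of a singular infinitesimal character}\label{singular}

For singular $\lambda$, the full flag variety of $G(\lambda)$ maps smoothly onto $X(\lambda)$ with connected fibres. The shifted pullback is injective on irreducible equivariant perverse sheaves and preserves microlocal multiplicities \cite[Propositions 7.15 and 20.1(e)]{ABV}. So Theorem \ref{nonintegral} remains true for singular non-integral $\lambda$. If $\lambda=0$, then $X(\lambda)$ is a point and the micro-packets are again singletons.

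In the remaining cases $\lambda$ is integral, and $X(\lambda)$ is $Y_1$ or $Y_2$ according as $\alpha(\lambda)=0$ or $\beta(\lambda)=0$. By Section \ref{params}, exactly six of the $P_i$ are pulled back from $Y$. Their parameters on $Y$ are $(O_d,\underline\C)$ for $1\le d\le5$, and $(O_5,\cL)$. Let $\pi'_1,\dots,\pi'_6$ be the corresponding representations of the split form. Equations \eqref{onY} give
\begin{gather*}
\eta_{O_1}^{\mic}=\pi'_1+2\epsilon\pi'_3+\pi'_6,\qquad
\eta_{O_2}^{\mic}=\pi'_2+\pi'_4,\qquad
\eta_{O_3}^{\mic}=\pi'_3-\epsilon\pi'_4+\epsilon\pi'_6,\\
\eta_{O_4}^{\mic}=\pi'_4-\pi'_6,\qquad
\eta_{O_5}^{\mic}=\pi'_5+\pi'_6,
\end{gather*}
where $\epsilon=1$ if $\alpha(\lambda)=0$, and $\epsilon=0$ if $\beta(\lambda)=0$. Each micro-packet consists of the representations with non-zero coefficient. When $\alpha(\lambda)=0$ and $\beta(\lambda)=1$, the first two sums are those of the subregular Arthur packets, which \cite[Section 8]{ABM} identifies with the stable sums found by Vogan in \cite[Theorem 18.10]{Vogan}.

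\end{document}
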